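# Multibreather and vortex breather stability in Klein–Gordon lattices: All-order equivalence of two approaches and the super-symmetric vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the anti-continuum limit, the Floquet multipliers of a multibreather can be predicted from Aubry's bands or from MacKay's effective Hamiltonian. The two predictions are known to agree at leading order. We prove that they agree at all orders, on any lattice and for any finite set of excited sites, including degenerate phase configurations. We then treat the square vortex breathers of charge one and two in even potentials, for which the leading order vanishes. We find all their small characteristic exponents and a stability criterion. In the hard $\phi^4$ lattice, both vortices are oscillatorily unstable at every frequency for all sufficiently weak couplings. In the sine-Gordon and soft $\phi^4$ lattices, the charge-one vortex is spectrally stable at weak coupling for all frequencies between $1/2$ and $1$.

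## 1 Introduction

Discrete breathers are time-periodic, spatially localized motions of nonlinear lattices. They have been observed in mechanical, electrical and optical arrays [1]. MacKay and Aubry [2] constructed them by continuation from the limit of uncoupled oscillators. Exciting several sites in that limit gives multibreathers, and letting the phases wind around a contour gives vortex breathers [3].

Two theories address the stability of these states: the Aubry band (AB) theory [4] and the MacKay effective Hamiltonian (MEH) method [5]. They were applied to Klein–Gordon (KG) chains in [6] and [7], respectively. Cuevas, Koukouloyannis, Kevrekidis and Archilla [8] showed that the two give the same exponents at order $\epsilon^{1/2}$ in the coupling $\epsilon$. Their argument concerns adjacent excited sites and assumes that the bands are parabolas of fixed shape.

Pelinovsky and Sakovich [9] later found the leading exponents of time-reversible multibreathers with holes, and compared their approach with both theories. Longer-range couplings were treated at leading order in [10]. Sansottera, Danesi, Penati and Paleari [11] constructed normal forms of any finite order for degenerate periodic orbits with finitely many degrees of freedom. These give stability under additional spectral hypotheses, and they have been applied to the discrete nonlinear Schrödinger (DNLS) equation [12].

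A basic case has remained open. If the potential is even and neighboring phases differ by $\pi/2$, the leading-order prediction is identically zero. The stability of these "super-symmetric" vortices was posed as a problem in [8] and again in [13, §3.2]. The DNLS analogue was analyzed by Pelinovsky, Kevrekidis and Frantzeskakis [14], who found the charge-one vortex stable and the charge-two vortex unstable; see [15] for higher orders.

Our first aim is to make the equivalence exact. We show that the $k$-th MEH approximation reproduces the characteristic polynomial defined by the exact bands up to $(M|\epsilon|)^{k+1}$, with $M$ independent of $k$ (Theorem 1). Our second aim is to solve the super-symmetric problem for charges one and two (Theorems 2–5). For the hard $\phi^4$ potential, the answer for charge one is opposite to the DNLS one.

Section 2 compares the two approaches. Section 3 computes the vortex exponents for a general even potential. Sections 4 and 5 treat hard and soft potentials, and Section 6 lists what remains open.

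## 2 Comparison between the two approaches

### 2.1 Preliminaries - Terminology

Consider
$$H=\sum_{i\in\Lambda}\left[\tfrac12p_i^2+V(x_i)\right]+\epsilon H_1,\qquad H_1=\tfrac12\,x\cdot Cx. \tag{1}$$
Here $\Lambda$ is countable and $C$ is a bounded real symmetric operator on $\ell^2(\Lambda)$. The potential is smooth, with $V(0)=V'(0)=0$ and $V''(0)=1$.

Write the motion of one oscillator in action-angle variables as $x=X(w,J)$, with $X$ even in $w$ and energy $h(J)$. Fix an action $J_*$ and put
$$\omega=h'(J_*),\qquad \omega'=h''(J_*),\qquad T=2\pi/\omega,\qquad \varphi(t)=X(\omega t,J_*).$$
We assume throughout that
$$\omega'\ne0,\qquad k\omega\ne1\quad\text{for all }k\in\mathbb Z. \tag{2}$$
The orbit is *hard* if $\omega'>0$ and *soft* if $\omega'<0$.

Brackets denote time averages, and $\langle u,u'\rangle=\langle u\cdot u'\rangle$ is bilinear. On $T$-periodic functions let
$$L=\partial_t^2+V''(\varphi),\qquad G=(\partial_t^2+1)^{-1}.$$
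By (2), $G$ exists, $\ker L$ is spanned by $\dot\varphi$, and $L$ is invertible on even functions. Differentiating $\omega^2X_{ww}+V'(X)=0$ with respect to the frequency gives $L^{-1}\ddot\varphi=-\frac\omega2X_\omega$. Since $J=\omega\langle X_w^2\rangle$, we obtain
$$\langle\dot\varphi^2\rangle=\omega J_*,\qquad \alpha:=\langle\dot\varphi^2\rangle+4\langle\ddot\varphi\,L^{-1}\ddot\varphi\rangle=\frac{\omega^2}{\omega'}. \tag{3}$$

Let $\mathcal H^s$ be the Sobolev space of $T$-periodic loops $z=(x,p)$ in $\ell^2\times\ell^2$. Define
$$\mathcal F(z)=(p-\dot x,\,-V'(x)-\epsilon Cx-\dot p),\qquad \mathcal K(z)=\langle H-p\cdot\dot x\rangle,$$
$$\Omega(u,u')=\langle u_x\cdot u'_p-u_p\cdot u'_x\rangle .$$
The map $\mathcal F:\mathcal H^1\to\mathcal H^0$ is smooth, its zeros are the $T$-periodic orbits, and $d\mathcal K=\Omega(\mathcal F,\cdot)$.

Choose $n$ "central" sites. For $y=(w_j,J_j)_{j=0}^{n-1}$, let $Z_0(y)$ be the loop in which central oscillator $j$ has angle $\omega t+w_j$ and action $J_j$, and all other oscillators are at rest. A *multibreather* is a zero of $\mathcal F$ in a fixed small neighborhood of the torus $\{Z_0(w,J_*)\}$. At $\epsilon=0$,
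$$\mathcal F(Z_0)=DZ_0\,r_0,\qquad r_0=(h'(J_j)-\omega,\,0)_j. \tag{4}$$

Let $\mathcal L_0=D\mathcal F$ at $\epsilon=0$ and at a point of the torus. It is invertible on the non-central sites by (2). On a central site it acts as
$$(\delta w,\delta J)\mapsto(\omega'\delta J-\partial_t\delta w,\,-\partial_t\delta J).$$
Constant pairs $(\delta w,\delta J)$ span $\operatorname{ran}DZ_0$, and pairs of mean zero are $\Omega$-orthogonal to them. Thus $\mathcal L_0^2=0$ on $\operatorname{ran}DZ_0$, and $\mathcal L_0$ is invertible on its $\Omega$-orthogonal complement. In particular,
$$(u,r)\mapsto\big(\mathcal L_0u-DZ_0\,r,\ \Omega(u,DZ_0)\big) \tag{5}$$
is an isomorphism from $\mathcal H^1\times\mathbb R^{2n}$ to $\mathcal H^0\times\mathbb R^{2n}$. All estimates in this section are uniform in the phases $w$.

### 2.2 The MEH approach

Up to the linear term that fixes the frequency, the effective Hamiltonian of [7, 8] is
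$$H_0^{\rm eff}=\mathcal K\circ Z_0=\sum_j[h(J_j)-\omega J_j]+\epsilon\langle H_1\rangle .$$
We refine it by a version of MacKay's slow-manifold iteration [16, 17]. For $k\ge1$, define $Z_k(y)\in\mathcal H^1$ and $r_k(y)\in\mathbb R^{2n}$ by
$$\mathcal F(Z_k)=DZ_{k-1}\,r_k,\qquad \Omega(Z_k-Z_0,DZ_0)=0, \tag{6}$$
and set $H_k^{\rm eff}=\mathcal K\circ Z_k$. We will show that, at a multibreather, this iteration converges geometrically on tangent spaces.

*The first step.* By (4), (5) and the implicit function theorem, (6) with $k=1$ has a locally unique solution for all $w$ and all $J$ near $J_*$. It satisfies $Z_1=Z_0+O(\epsilon)$ and $r_1=r_0+O(\epsilon)$.

We have $dH_k^{\rm eff}=\Omega(DZ_{k-1}r_k,DZ_k\,\cdot)$. Whenever $DZ_{k-1}$ and $DZ_k$ are close to $DZ_0$, this pairing is nondegenerate. Critical points are then exactly the zeros of $r_k$, and they give multibreathers.

Conversely, a multibreather $z$ has a unique nearby coordinate $y_*$ with $\Omega(z-Z_0(y_*),DZ_0(y_*))=0$. The pair $(z,0)$ solves (6) at $y_*$, so $z=Z_1(y_*)$ and $r_1(y_*)=0$. Since $\omega'\ne0$, this gives $z=Z_0(w,J_*)+O(\epsilon)$.

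*The exact exponents.* Fix such a $z$ and let $\mathcal L=D\mathcal F(z)=\mathcal L_0+O(\epsilon)$. The Riesz projection for a small circle around $0$ splits $\mathcal H^0=U_c\oplus U_f$, with $\dim U_c=2n$. The two subspaces are $\Omega$-orthogonal, because $\mathcal L$ is $\Omega$-skew and the circle is symmetric. Perturbation of the resolvent gives, for the restrictions of $\mathcal L$,
$$\|\mathcal L_c\|=O(1),\qquad \|\mathcal L_c^2\|=O(\epsilon),\qquad \|\mathcal L_f^{-1}\|_{\mathcal H^0\to\mathcal H^1}=O(1). \tag{7}$$

For $u\in U_c$, the function $t\mapsto(e^{t\mathcal L_c}u)(t)$ solves the linearized equations of motion. The map $u\mapsto u(0)$ is injective on $U_c$, since it is so at $\epsilon=0$. By (2), exactly $2n$ Floquet multipliers lie near $1$. They are therefore the numbers $e^{T\sigma}$ with $\sigma\in\operatorname{spec}\mathcal L_c$, counted with multiplicity. We call these $\sigma$ the *small exponents*.

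*The higher steps.* The range of $DZ_0(y_*)$ is the graph of a map $Y_0:U_c\to U_f$ of size $O(\epsilon)$. Put $Y_k=\mathcal L_f^{-k}Y_0\mathcal L_c^k$. By (7), there is a constant $M_0$ independent of $k$ such that
$$\|Y_k\|\le(M_0|\epsilon|)^{1+\lfloor k/2\rfloor}. \tag{8}$$
We claim that, for $|\epsilon|$ below a threshold independent of $k$, every $Z_k$ is defined near $y_*$. Moreover, $DZ_k(y_*)=DZ_0(y_*)+O(\epsilon)$ uniformly in $k$, and its range is the graph of $Y_k$.

Suppose this holds for $k-1$. The pair $(z,0)$ solves (6) at $y_*$, and the linearization there differs from (5) by $O(\epsilon)$. Hence $Z_k$ exists near $y_*$, with $Z_k(y_*)=z$ and $r_k(y_*)=0$. Differentiating (6) at $y_*$ gives
$$\mathcal L\,DZ_k=DZ_{k-1}\,Dr_k,\qquad \Omega(DZ_k-DZ_0,DZ_0)=-\Omega(z-Z_0,D^2Z_0).$$
By the first relation, any $u_c+u_f\in\operatorname{ran}DZ_k$ satisfies $\mathcal L_fu_f=Y_{k-1}\mathcal L_cu_c$, that is, $u_f=Y_ku_c$. The right side of the second relation is $O(\epsilon)$ and does not depend on $k$. Together with (8), it gives $DZ_k=DZ_0+O(\epsilon)$ uniformly in $k$. In particular $DZ_k$ is injective, so its range is the whole graph. This proves the claim.

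*The stability matrix.* Let $\Omega_k=Z_k^*\Omega$, and define $\mathbf E_k$ at $y_*$ by
$$\Omega_k(\mathbf E_k\,\cdot,\cdot)=D^2H_k^{\rm eff}.$$
This is the higher-order counterpart of the matrix $\mathbf JD^2H^{\rm eff}$ of [7, 8], with the trivial pair of exponents retained.

Use $u\in U_c$ as the coordinate on $\operatorname{ran}DZ_k$. Since $d\mathcal K(z)=0$ and $U_c$ is $\Omega$-orthogonal to $U_f$,
$$\Omega_k(u,u')=\Omega(u,u')+\Omega(Y_ku,Y_ku'),$$
$$D^2H_k^{\rm eff}(u,u')=\Omega(\mathcal L_cu,u')+\Omega(\mathcal LY_ku,Y_ku').$$
Both corrections are quadratic in $Y_k$. As $2+2\lfloor k/2\rfloor\ge k+1$, (8) yields
$$\mathbf E_k\ \text{is similar to}\ \mathcal L_c+O\big((M_0|\epsilon|)^{k+1}\big),\quad\text{uniformly in }k. \tag{9}$$

### 2.3 The AB approach

We now show that the bands give the same exponents, without assuming anything about their shape. On $T$-periodic functions, the Newton operator in Bloch form is
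$$\mathcal N(\sigma)=(\partial_t+\sigma)^2+V''(x)+\epsilon C .$$
Aubry's bands are its eigenvalues $E$ as functions of $\theta$, where $\sigma=i\theta/T$.

At $\epsilon=\sigma=0$, its kernel consists of the loops $e(c)$, $c\in\mathbb C^n$, which equal $c_j\dot\varphi(t+w_j/\omega)$ at central site $j$ and vanish elsewhere. Let $Q$ be the projection onto their orthogonal complement, and let $N=\mathcal N(\sigma)-E$. For small $\epsilon,\sigma,E$, the operator $QNQ$ is invertible on $\operatorname{ran}Q$. The usual Schur complement then defines an $n\times n$ *band matrix*:
$$c'\cdot B(\sigma,E)c=\big\langle e(c'),\,[N-NQ(QNQ)^{-1}QN]\,e(c)\big\rangle. \tag{10}$$
Near the origin, the bands are exactly the zero set of $\det B$.

We write $B(\sigma)=B(\sigma,0)$. This matrix is analytic in $\sigma$, real for real $\sigma$, and Hermitian for imaginary $\sigma$. At $\epsilon=0$, (3) gives
$$B(\sigma,E)=\big[\alpha\sigma^2-\omega J_*E+O(|\sigma|^3+|\sigma^2E|)\big]I,$$
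which is the parabola of [6, 8]. By Rouché's theorem, $\det B(\sigma)$ has $2n$ zeros in a small disc when $\epsilon$ is small. Let $P_{\rm AB}(\sigma)$ be the monic polynomial with these zeros.

To compare multiplicities, we follow Gohberg and Sigal [18]. For an analytic operator family $F$, consider the space of Laurent principal parts $u(\sigma)$ at $\sigma_0$ for which $F(\sigma)u(\sigma)$ is analytic. For $F=\mathcal L-\sigma$, its dimension is the algebraic multiplicity of $\sigma_0$. For a matrix $F$, the Smith normal form shows that its dimension is the order of the zero of $\det F$.

Eliminating the momentum component, $u_p=(\partial_t+\sigma)u_x$, identifies these spaces for $\mathcal L-\sigma$ and $\mathcal N(\sigma)$. Their elements are smooth in $t$, so no regularity is lost. Eliminating $Qu_x$ identifies the spaces for $\mathcal N(\sigma)$ and $B(\sigma)$. Hence $P_{\rm AB}(\sigma)=\det(\sigma-\mathcal L_c)$. With (9), we have proved the following.

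**Theorem 1.** *Assume (2) and fix the central sites. There are $M>0$ and $\epsilon_0\in(0,1/M)$ such that, for $|\epsilon|<\epsilon_0$ and every multibreather:*

1. *the roots of $P_{\rm AB}$ are the small exponents, with multiplicity;*
2. *for every $k\ge1$, all coefficients of $\det(\sigma-\mathbf E_k)-P_{\rm AB}(\sigma)$ are at most $(M|\epsilon|)^{k+1}$ in modulus.*

*In particular, at fixed coupling the MEH exponents converge to the AB exponents as $k\to\infty$.*

The elimination leading to part 1 uses only the invertibility of $QNQ$. We may therefore build $e(c)$ from any orbit that is $O(\epsilon)$-close to $\varphi$.

## 3 The Case Example of Even Potentials: Vortices in Square Lattices

### 3.1 Persistence

Let $\Lambda=\mathbb Z^2$ and $C=4I-\mathsf A$, where $\mathsf A$ sums over the four nearest neighbors. Let $V$ be even, with $V'>0$ on $(0,d]$, where $d=\varphi(0)>0$. Put
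$$\tau=T/4,\qquad \psi(t)=\dot\varphi(t+\tau),\qquad V_4=V''''(0).$$
Then $\varphi(t+2\tau)=-\varphi(t)$, and $\psi$ is even.

The vortex of charge $S\in\{1,2\}$ occupies the $n=4S$ boundary sites of a square of side $S$, which we call the ring. We number these sites cyclically, starting at the midpoint of a side if $S=2$. The uncoupled state is
$$x^0_j(t)=\varphi(t+j\tau).$$

It is convenient to absorb the diagonal term $2\epsilon x_i^2$ into $V$, so that the equations read
$$\ddot x+V'(x)=\epsilon\mathsf Ax. \tag{11}$$
This changes $\varphi$, $L$, $G$ and the constants below by $O(\epsilon)$. Such changes fall within all the stated errors, so we keep the notation. We regard the modified $V$ as fixed when expanding in $\epsilon$; the estimates are uniform in the modification.

Let $\mathsf r$ be the quarter turn of the lattice that sends $j$ to $j+S$. Let $\mathsf m_j$ be the reflection in the line through site $j$ and the center of the square. Both (11) and $x^0$ are invariant under
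$$(\mathcal Rx)_i(t)=x_{\mathsf ri}(t-S\tau),\qquad(\mathcal Tx)_i(t)=x_{\mathsf m_0i}(-t),\qquad(\mathcal Ix)_i(t)=-x_i(t+2\tau).$$
On the kernel elements $e(c)$, $\mathcal R$ acts by $c_j\mapsto c_{j+S}$ and $\mathcal T$ acts by $c_j\mapsto-c_{-j}$. For $S\le2$, only $c=0$ is fixed by both. The implicit function theorem in the space of symmetric loops therefore gives a locally unique symmetric vortex $x$, smooth in $\epsilon$.

The symmetries also show that $B(\sigma)$ commutes with the shift of $j$ by $S$. The reflection $j\mapsto-j$ conjugates $B(\sigma)$ to $B(-\sigma)$.

### 3.2 Characteristic exponents of order $\epsilon$

Define the single-oscillator constants
$$\beta=\langle\psi L^{-1}\ddot\varphi\rangle,\quad \gamma=\langle\psi L^{-1}\psi\rangle,\quad K=\langle\dot\varphi\,G\dot\varphi\rangle,\quad v=\frac{4\beta}{\alpha},\quad R=\gamma-\frac{4\beta^2}{\alpha}. \tag{12}$$

On the ring, $(\mathsf Ax^0)_j=x^0_{j+1}+x^0_{j-1}=0$. The first-order correction to $x^0$ on the ring is thus a symmetric kernel element, and so it vanishes. Off the ring, $V''(x_i)=V''(0)+O(\epsilon^2)$ because $V$ is even. Hence
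$$\mathcal N(\sigma)=\mathcal N_0+(2\sigma\partial_t-\epsilon\mathsf A)+\sigma^2+\epsilon^2W+O(\epsilon^3),$$
where $\mathcal N_0=\partial_t^2+V''(x^0)$ and $W$ is a multiplication operator acting site by site.

Let $(\mathsf Dc)_j=c_{j+1}-c_{j-1}$. At ring site $j$, as a function of $t+j\tau$,
$$(\pm2\sigma\partial_t-\epsilon\mathsf A)e(c)=\pm2\sigma c_j\ddot\varphi-\epsilon(\mathsf Dc)_j\psi .$$
This function is even, hence orthogonal to $\dot\varphi$. So $B$ has no first-order term.

At second order in (10), the term $\sigma^2$ and the ring sites contribute
$$\sigma^2\langle\dot\varphi^2\rangle\,c'\cdot c-\sum_j\Big\langle\big(-2\sigma c'_j\ddot\varphi-\epsilon(\mathsf Dc')_j\psi\big)\,L^{-1}\big(2\sigma c_j\ddot\varphi-\epsilon(\mathsf Dc)_j\psi\big)\Big\rangle .$$
Since $\mathsf D^T=-\mathsf D$, this equals $c'\cdot(\alpha\sigma^2-4\beta\sigma\epsilon\mathsf D+\gamma\epsilon^2\mathsf D^2)c$.

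The only site off the ring with more than one ring neighbor is the center, when $S=2$. It contributes $-\epsilon^2K(q\cdot c')(q\cdot c)$, where $q_j=\cos(j\pi/2)$. For $S=1$ we put $q=0$.

The remaining sites and $W$ contribute $\epsilon^2$ times a constant diagonal matrix. Since $\mathcal N(0)\dot x=0$, the matrix $B(0)$ annihilates a vector $\mathbf 1+O(\epsilon)$, where $\mathbf 1=(1,\dots,1)$. As $\mathsf D\mathbf 1=0$ and $q\cdot\mathbf 1=0$, the diagonal matrix must vanish. Thus, uniformly for bounded $s$,
$$\epsilon^{-2}B(\epsilon s)=\alpha s^2-4\beta s\,\mathsf D+\gamma\mathsf D^2-Kqq^T+O(\epsilon). \tag{13}$$
This is the KG counterpart of the second-order DNLS reduction in [14].

On the Fourier mode $c_j=e^{i\kappa j}$, the first three terms of (13) act as
$$b_\kappa(s)=\alpha(s-iv\sin\kappa)^2-4R\sin^2\kappa . \tag{14}$$
The bands therefore move sideways, in proportion to $\epsilon v\sin\kappa$, as well as vertically. The rigid vertical displacement assumed in [8] does not describe this case.

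For $S=2$, the term $Kqq^T$ couples only the modes $\kappa=\pm\pi/2$. The determinant of their block is $b_{\pi/2}b_{-\pi/2}-2K(b_{\pi/2}+b_{-\pi/2})$, which equals
$$\Pi(s)=(\alpha s^2-4\gamma)^2+64\beta^2s^2-4K(\alpha s^2-4\gamma). \tag{15}$$
The determinant of the limiting matrix in (13) has degree $2n$. By Hurwitz's theorem, its roots account for all the small exponents. The modes $\kappa=0,\pi$ give $s=0$ and require a higher order.

### 3.3 The characteristic exponents of order $\epsilon^3$

We reach sixth order in $B$ by splitting the vortex into two simpler multibreathers. Write $x^0=a^0+b^0$, where $a^0$ is supported on the even ring sites and $b^0$ on the odd ones. Then $a^0$ is even about $t=0$ and $b^0$ is even about $t=\tau$. Within these classes, the implicit function theorem continues them uniquely to solutions $a$ and $b$ of (11). By uniqueness, $a+b$ is fixed by $\mathcal R$, $\mathcal T$ and $\mathcal I$.

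We have $x^0_{2j-i}=(-1)^{j-i}x^0_i$. Uniqueness therefore also gives:

- for even $j$, $\mathsf m_j$ fixes $a$ and reverses the sign of $b$;
- for odd $j$, $\mathsf m_j$ fixes $b$ and reverses the sign of $a$.

On each mirror line, one of $a,b$ consequently vanishes identically.

The Taylor coefficient of order $\epsilon^k$ of either solution is supported within distance $k$ of its excited sites. For both values of $S$, exactly eight sites off the mirror lines are adjacent to the ring. If such a site is adjacent to ring site $j$, then one of $a,b$ equals there
$$\epsilon\,(G\varphi)(t+j\tau)+O(\epsilon^2).$$
The other vanishes at site $j$. It is transmitted through the outer neighbor of one of the sites $j\pm1$, and equals
$$\epsilon^2(G^2\varphi)(t+j\tau\pm\tau)+O(\epsilon^3).$$
On all the remaining sites off the mirror lines, both $a$ and $b$ are $O(\epsilon^2)$ in $\ell^2$.

The residual of $a+b$ in (11) is $V'(a+b)-V'(a)-V'(b)$. It vanishes on the mirror lines. Elsewhere it is $O(|ab|(|a|+|b|))=O(\epsilon^4)$. Invertibility of the linearization on symmetric loops gives
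$$x=a+b+\rho,\qquad \|\rho\|_{H^2}=O(\epsilon^4).$$

Write $\mathcal N=\mathcal N(0)$. Differentiating the equations for $a$ and $b$ in time gives
$$\mathcal N\dot a=[V''(x)-V''(a)]\dot a,\qquad \mathcal N\dot b=[V''(x)-V''(b)]\dot b .$$
By the same site-by-site estimates, both are $O(\epsilon^4)$.

Set $u=\dot a-\dot b$. Since $\mathcal N\dot x=0$, we have $\langle\dot a+\dot b,\mathcal N(\dot a+\dot b)\rangle=\langle\dot\rho,\mathcal N\dot\rho\rangle=O(\epsilon^8)$. Therefore
$$\langle u,\mathcal Nu\rangle=-4\sum_i\big\langle\dot a_i\dot b_i\,[V''(x_i)-V''(b_i)]\big\rangle+O(\epsilon^8).$$
The mirror lines contribute nothing, and the distant sites contribute $O(\epsilon^8)$. At the eight sites, $\dot a\dot b=O(\epsilon^3)$ and
$$V''(x)-V''(b)=\tfrac12V_4(a^2+2ab)+O(\epsilon^4).$$
The terms $a^2\dot a\dot b$ cancel in pairs under $\mathsf m_0$. Define
$$\Gamma=-\big\langle\dot U_1(t)\,\dot U_2(t+\tau)\big\rangle,\qquad U_1=(G\varphi)^2,\quad U_2=(G^2\varphi)^2. \tag{16}$$
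Each of the eight sites has $\langle a\dot a\,b\dot b\rangle=-\Gamma\epsilon^6/4+O(\epsilon^7)$, and so
$$\langle u,\mathcal Nu\rangle=8V_4\Gamma\epsilon^6+O(\epsilon^7). \tag{17}$$

The plane $\mathcal V=\{c:c_{j+2}=c_j\}$ is invariant under $B(\sigma)$. By symmetry, $(I-Q)u=e(c)$ with $c\in\mathcal V$, and $c_j=(-1)^j+O(\epsilon)$. Completing the square in (10) gives
$$c\cdot B(0)c=\langle u,\mathcal Nu\rangle-\langle Q\mathcal Nu,(Q\mathcal NQ)^{-1}Q\mathcal Nu\rangle,$$
and the last term is $O(\epsilon^8)$.

On $\mathcal V$, the matrix $B(0)$ is symmetric and has the null vector $\mathbf 1+O(\epsilon)$. By (17), its other eigenvalue is
$$\mu=8V_4\Gamma\epsilon^6/n+O(\epsilon^7).$$
The reflection $j\mapsto-j$ acts trivially on $\mathcal V$, so this block is even in $\sigma$:
$$B(\sigma)|_{\mathcal V}=B(0)|_{\mathcal V}+\sigma^2\big[\alpha I+O(|\epsilon|+|\sigma|^2)\big].$$
As a function of $\sigma^2$, its determinant has exactly two small zeros, namely $0$ and $-(\mu/\alpha)(1+O(\epsilon))$. The second is real because the function is real. Together with (14) and (15), this gives the full list.

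**Theorem 2.** *For $S=1,2$ and $\epsilon\to0$, the $8S$ small exponents of the vortex are:*

1. *a double zero;*
2. *a pair for which $\sigma^2$ is real and*
$$\sigma^2=-\frac{2\omega'V_4\Gamma}{S\omega^2}\,\epsilon^6+O(\epsilon^7);$$
3. *$S$ quartets, with independent signs,*
$$\sigma=\pm\frac{\epsilon}{\sqrt S}\Big(iv\pm\frac2\omega\sqrt{\omega'R}\Big)+o(\epsilon);$$
4. *if $S=2$, four exponents $\epsilon s+o(\epsilon)$ with $\Pi(s)=0$.*

### 3.4 The stability criterion

We call the vortex *spectrally stable* if the whole spectrum of its monodromy operator on $\ell^2\times\ell^2$ lies on the unit circle.

The phonons cause no instability, by Krein's argument. Since $\mathcal Ix=x$, the linearized equations have period $T/2$. At $\epsilon=0$, the half-period map has spectrum $\{-1,e^{\pm iT/2}\}$, and $e^{\pm iT/2}\ne\pm1$ by (2). The conserved Hermitian form $i(\bar u_x\cdot u_p-\bar u_p\cdot u_x)$ is uniformly definite on the spectral subspaces of $e^{\pm iT/2}$. It remains so on their perturbations, where the map is therefore unitary in an equivalent norm.

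For the small exponents, decompose $B$ into eigenspaces of the shift by $S$. Each block has a real determinant on the imaginary axis. A simple imaginary root of a limiting block thus continues to an exactly imaginary exponent.

For $S=1$, the blocks outside $\mathcal V$ are the scalars $b_{\pm\pi/2}$. Their roots are simple and imaginary when $\omega'R<0$. For $S=2$, the blocks pair $\kappa$ with $\kappa+\pi$. The four roots of the block containing $\kappa=\pm\pi/4$ are then distinct and imaginary if, in addition, $v\ne0$ and $v^2+4R/\alpha=4\gamma/\alpha\ne0$. We conclude:

**Theorem 3.** *Let $\epsilon\neq0$ be sufficiently small, of either sign.*

1. *The $S=1$ vortex is spectrally stable if $\omega'R<0$ and $\omega'V_4\Gamma>0$.*
2. *Both vortices are unstable if either of these inequalities is strictly reversed.*
3. *The $S=2$ vortex is also unstable if $\Pi$ has a root off the imaginary axis. It is spectrally stable if both inequalities in part 1 hold, $v\gamma\ne0$, and $\Pi$ has four distinct imaginary roots.*

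To apply the criterion, we express $R$ and $v$ as quadratures. Let $\Psi$ be the primitive of $\dot\varphi\psi$ with mean zero. On $(0,\tau)$ we have $\dot\Psi=\dot\varphi(t)\dot\varphi(\tau-t)>0$. Hence $\Psi=m\chi$, where $m>0$, $\chi$ increases from $-1$ to $1$ on $[0,\tau]$, and $\chi(\tau-t)=-\chi(t)$. We claim that
$$R=m^2\left[\Big\langle\frac{1-\chi^2}{\dot\varphi^2}\Big\rangle-\frac{\omega'}{\omega^2}\right],\qquad v=2m\left[\Big\langle\frac{1+\chi}{\dot\varphi^2}\Big\rangle-\frac{\omega'}{\omega^2}\right]. \tag{18}$$
By symmetry, all averages here can be taken over $(0,\tau)$.

To prove (18), put $\nu=-v/2$ and $f=L^{-1}(2\nu\ddot\varphi+\psi)$. The function $f$ is even and changes sign under a shift by $2\tau$, so $f(\tau)=0$. From (3) and (12),
$$\langle\psi f\rangle=R,\qquad -2\langle\ddot\varphi f\rangle=\nu\langle\dot\varphi^2\rangle .$$
It follows that
$$\dot f\dot\varphi-f\ddot\varphi=\nu\dot\varphi^2+m\chi, \tag{19}$$
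since both sides have the same derivative and the same mean.

Let $g=\partial\varphi/\partial h$ be the derivative of the even orbit with respect to its energy. Differentiating the energy relation gives $\dot g\dot\varphi-g\ddot\varphi=1$. Differentiating $\varphi(T/4)=0$ gives $g(\tau)/\dot\varphi(\tau)=\tau\omega'/\omega^2$.

By (19), the even function $f+mg$ vanishes at $0$. Hence $(f+mg)/\dot\varphi$ also vanishes at $0$, and its derivative is $\nu+m(1+\chi)/\dot\varphi^2$. Integrating over $(0,\tau)$ gives the formula for $v$.

Finally, integrate $\tau R=\int_0^\tau\dot\Psi\,(f/\dot\varphi)\,dt$ by parts, using the primitive $m(1+\chi)$. The boundary terms vanish, and (19) gives
$$R=-m\nu-m^2\big\langle\chi(1+\chi)/\dot\varphi^2\big\rangle .$$
Substituting $\nu=-v/2$ completes the proof of (18).

## 4 The Case Example of the Hard $\phi^4$ Potential

For a hard orbit, the two terms in each bracket of (18) compete. We show that the average dominates for a class of potentials that includes $\phi^4$.

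Suppose that $V$ is convex on $[0,d]$. The speed $p(t)=|\dot\varphi(t)|$ is then increasing and concave on $[0,\tau]$, with $p(0)=0$, and $\dot\Psi=p(t)p(\tau-t)$. Pair $t$ with $\tau-t$ and use the inequality of arithmetic and geometric means. Since $\sqrt{1-\chi^2}\ge1-\chi^2$, both averages in (18) are at least
$$I_0=\frac2\tau\int_0^{\tau/2}\frac{1-\chi^2}{\dot\Psi}\,dt .$$

For $0<t<\tau/2$, monotonicity and concavity of $p$ give
$$m(1+\chi(t))=\int_0^tp(t')p(\tau-t')\,dt'\ge\tfrac12\,t\,\dot\Psi(t).$$
The function $\dot\Psi$ is log-concave and symmetric about $\tau/2$. Thus $\chi$ is convex on $(0,\tau/2)$, and $1-\chi\ge2-2t/\tau$ there. The Cauchy–Schwarz inequality gives $2m=\int_0^\tau\dot\Psi\,dt\le\tau\omega J_*$. Combining these bounds,
$$I_0\ge\frac1{m\tau}\int_0^{\tau/2}t\Big(2-\frac{2t}\tau\Big)dt=\frac\tau{6m}\ge\frac1{3\omega J_*}.$$
Consequently, $R>0$ and $v>0$ whenever
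$$0<\frac{J_*\omega'}{\omega}<\frac13. \tag{20}$$

Now take $V=x^2/2+x^4/4$. Here $\omega>1$, $4h=2d^2+d^4$, and
$$T=4\int_0^{\pi/2}\Big[1+\tfrac12d^2(1+\sin^2\vartheta)\Big]^{-1/2}d\vartheta . \tag{21}$$
Differentiation under the integral gives $0<-\partial\ln T/\partial(d^2)\le1/[2(1+d^2)]$. Since $\partial h/\partial(d^2)=(1+d^2)/2$,
$$0<\frac{\omega'}{\omega^2}=-\frac{\partial\ln T}{\partial h}\le\frac1{(1+d^2)^2}<\frac1{4h}.$$
The virial identity gives $\langle\dot\varphi^2\rangle=\langle\varphi V'(\varphi)\rangle\le4\langle V\rangle=4h-2\langle\dot\varphi^2\rangle$, so $\omega J_*\le4h/3$. Multiplying the two bounds shows that (20) holds at every amplitude.

**Theorem 4.** *Let $V$ be even and convex on $[0,d]$, and assume (2) and (20). For all sufficiently small $\epsilon\ne0$, the vortex of charge $S=1,2$ has $S$ complex quartets of exponents, with growth rate*
$$\frac{2|\epsilon|}{\omega}\sqrt{\frac{\omega'R}{S}}+o(\epsilon).$$
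*In particular, both vortices of the hard $\phi^4$ lattice are oscillatorily unstable at weak coupling, for every $\omega>1$.*

The small-amplitude limit explains why the DNLS equation misses this instability. Let $V_4\ne0$ and $d\to0$. Then $\varphi\approx d\cos t$, $m\sim d^2/4$, $\chi\to-\cos2t$ and $\omega'\to V_4/8$. By (18), $v\to1$ and $R\sim d^2/8$.

The $S=1$ quartet therefore collapses onto the double pair $\pm i\epsilon$. This is the double eigenvalue $\pm2i\epsilon$ of [14], in their time units. In a hard KG lattice, the double pair splits off the imaginary axis by approximately $|\epsilon|d\sqrt{V_4}/4$. A related failure of the DNLS approximation is known for the modulational instability of KG plane waves [19].

## 5 The Case Example of Soft Potentials

If $\omega'<0$, both terms in the formula (18) for $R$ are positive. Thus $\omega'R<0$ for *every* soft orbit, and the stability of the $S=1$ vortex is decided by the slow pair. We show that $\Gamma>0$ when $1/2<\omega<1$, that is, when $\pi/2<\tau<\pi$.

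On even functions that change sign under a shift by $2\tau$, the operator $G$ is the value at $\lambda=1$ of
$$G_\lambda=(\partial_t^2+\lambda^2)^{-1}\quad\text{on }(0,\tau),\qquad u'(0)=u(\tau)=0 .$$
For $0<s<\tau$, direct solution gives
$$G_\lambda\mathbf 1_{[0,s]}(t)=\frac{1}{-\lambda^2\cos\lambda\tau}\times\begin{cases}\sin\lambda s\,\sin\lambda(\tau-t),&t\ge s,\\[2pt]\cos\lambda t\,\cos\lambda(\tau-s)-\cos\lambda\tau,&t\le s.\end{cases}$$
With $l_\pm=\tau-s\pm t$, the second numerator equals
$$\sum_\pm\sin\frac{\lambda(\tau+l_\pm)}2\,\sin\frac{\lambda(\tau-l_\pm)}2 .$$
For $0<t<\tau$, the solution is therefore a sum of terms
$$\frac{\sin\lambda\xi}{\lambda}\cdot\frac{\sin\lambda\eta}{\lambda}\cdot\frac1{-\cos\lambda\tau},\qquad 0<\xi,\eta\le\tau .$$
At $\lambda=1$, each factor is positive and has a negative derivative in $\lambda$. Since $G^2=-\partial G_\lambda/\partial(\lambda^2)$ at $\lambda=1$, both $G\mathbf 1_{[0,s]}$ and $G^2\mathbf 1_{[0,s]}$ are positive on $(0,\tau)$.

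The function $-\psi(t)=|\dot\varphi(\tau-t)|$ decreases to zero on $[0,\tau]$. It is a positive superposition of the functions $\mathbf 1_{[0,s]}$. Hence, for $k=1,2$,
$$\frac{d}{dt}(G^k\varphi)(t)=(G^k\psi)(\tau-t)<0\quad\text{on }(0,\tau).$$
Also $G^k\varphi$ is odd about $t=\tau$. So $U_1$ and $U_2$ decrease on $(0,\tau)$ and increase on $(\tau,2\tau)$. The product in (16) is negative almost everywhere, and $\Gamma>0$. Theorem 3 now gives the following.

**Theorem 5.** *Let $V$ be even, with $V_4<0$ and $V'>0$ on $(0,d]$. Suppose that $\omega'<0$ and $1/2<\omega<1$. Then the $S=1$ vortex is spectrally stable for all sufficiently small $\epsilon\ne0$.*

The hypotheses hold at every frequency in $(1/2,1)$ for $V=1-\cos x$, since the pendulum period has positive derivative with respect to energy. They also hold for $V=x^2/2-x^4/4$, by (21) with $d^2$ replaced by $-d^2$.

The $S=2$ vortex is unstable at small amplitude for every even $V$ with $V_4\ne0$. Indeed, as $d\to0$, the limits found in Section 4 give $\beta/\alpha\to1/4$ and $\gamma/\alpha\to1/4$. The first harmonic dominates $K$, so $K\sim\omega J_*/(1-\omega^2)\sim-\alpha/2$. Thus
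$$\Pi(s)/\alpha^2\to s^4+4s^2-1,$$
which has a positive real root. Its roots satisfy $(2s)^2=-8\pm\sqrt{80}$, in agreement with the DNLS values of [14].

## 6 Conclusions and Perspectives

The AB and MEH methods determine the same Floquet exponents to all orders, and the MEH approximations converge at fixed weak coupling. This holds for any bounded linear coupling and any finite set of excited sites. The phases need not be time-reversible or nondegenerate, and the bands need not be parabolic.

For the super-symmetric vortices of charge one and two, the exponents occur at orders $\epsilon$ and $\epsilon^3$ and are given by single-oscillator quantities. The charge-one vortex is stable in the standard soft potentials for $1/2<\omega<1$, and unstable in the hard $\phi^4$ potential at every frequency. Reversing the sign of the coupling changes neither conclusion.

Several questions remain. Theorems 2–5 do not cover square contours with $S\ge3$. Their phases are not fixed by symmetry, so persistence itself needs a separate analysis, although Theorem 1 applies to any such vortex that exists. The borderline cases of Theorem 3, such as $R=0$ or $V_4\Gamma=0$, require further orders. Our thresholds on $\epsilon$ depend on the frequency, so the hard vortex may regain stability at larger coupling. Nonlinear stability has not been addressed.
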